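# Certifying equilibria: simpler for optimists and pessimists alike

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multiplayer stochastic game with terminal rewards, an extreme pessimist judges a strategy profile by the worst payoff that has positive probability, and an extreme optimist by the best. Brice, Henzinger and Thejaswini showed that it is NP-complete to decide whether such players have an equilibrium with values in prescribed intervals. We give a shorter proof, with no restriction on rewards, cycles or strategies. For the upper bound, we certify equilibria with two rules, whose completeness follows from one induction on sets of players. For the lower bound, an acyclic game of depth three with rewards 0 and 1 suffices.

## 1 Introduction

Stochastic games model systems whose evolution depends on chance and on several agents with separate goals. A basic verification task is to decide whether such a system has a stable behaviour that meets given requirements. When the agents maximise their expected payoffs, this task is undecidable [9].

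Expectation is not the only way to judge a gamble. Suppose that a courier can take a safe road, which earns her 2, or a shortcut, which earns her either 10 or nothing. If she cannot afford to earn nothing, she takes the safe road. If only a large gain matters to her, she takes the shortcut. In neither case does she need to know the odds.

**Extreme risk measure.** Brice, Henzinger and Thejaswini [2] call these two kinds of agents *pessimists* and *optimists*, and call their equilibria *extreme risk-sensitive equilibria* (XRSEs). They prove that the constrained existence problem of XRSEs is NP-complete.

**Earlier proofs.** The upper bound in [2] labels the histories of an equilibrium with sets of *anchored* players. It then builds a memory structure with several kinds of states, counts those states, and verifies that the resulting profile is an equilibrium with the same values. The result also appears in Brice's thesis [1]. Later work [3] treats concurrent games, again through a polynomial memory bound, but only for *stopping* games, where infinite plays have probability zero. It takes its lower bound from [2].

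**Our results.** We reprove the NP-completeness theorem in full. We keep three ideas from [2]: anchoring, splitting the anchored players between successors, and punishing visible deviations. We need neither a global labelling nor a memory structure. A certificate is a list of pairs (vertex, set of players), each justified by one of two rules. To find it, we follow the equilibrium while it anchors the whole set, and recurse when the set can be split.

The case where this process never ends is settled by one lemma, which uses a change of measure in the style of Doob's *h*-transform [8] and is followed by the usual end-component argument [6]. We also give a smaller reduction from 3SAT. Apart from the hardness of 3SAT, we import only Fact 2, on zero-sum reachability games.

## 2 Preliminaries

**Games.** A game consists of a finite directed graph $(V,E)$, an initial vertex $v_0$, and a finite set $\Pi$ of players, partitioned into pessimists $P$ and optimists $O$. A vertex without successors is *terminal* and carries a payoff vector in $\mathbb Q^\Pi$. Every other vertex is either *owned* by a player or *stochastic*. We write $V_i$ for the set of vertices owned by $i$. A stochastic vertex carries a distribution on its successors. We delete edges of probability zero, which changes nothing.

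A *history* is a finite path, and a *play* is a maximal path. The payoff $\mu=(\mu_i)_{i\in\Pi}$ of a finite play is that of its last vertex. The payoff of an infinite play is the zero vector.

**Strategies.** A strategy of player $i$ maps each history $h$ ending in $V_i$ to a distribution on the successors of $\mathrm{last}(h)$. It is *pure* if it never randomises, *stationary* if it depends only on $\mathrm{last}(h)$, and *positional* if it is both.

A *profile* $\sigma$ from a vertex $v$ consists of one strategy per player, and induces a probability measure $\mathbb P_\sigma$ on the plays from $v$. We write $\sigma(h)$ for the distribution of the next vertex after $h$, also when $\mathrm{last}(h)$ is stochastic. The *residual* $\sigma_{|h}$ is the profile from $\mathrm{last}(h)$ that plays as $\sigma$ does after $h$.

**Equilibria.** Among the values that $\mu_i$ takes with positive probability under $\sigma$, let $\mathbb X_i(\sigma)$ be the least if $i\in P$, and the greatest if $i\in O$.

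**Definition 1 (XRSE).** A profile $\sigma$ from $v_0$ is an *XRSE* if $\mathbb X_i(\sigma_{-i},\tau_i)\le \mathbb X_i(\sigma)$ for every player $i$ and every strategy $\tau_i$ of that player.

**Question (Constrained existence).** Given a game and $\bar x,\bar y\in\mathbb Q^\Pi$, is there an XRSE $\sigma$ with $\bar x\le\mathbb X(\sigma)\le\bar y$?

**Fact 2 ([4, 5, 7]).** Consider a finite turn-based stochastic game in which one player maximises, and the other minimises, the probability of reaching a set of vertices. Both players have optimal positional strategies. The vertices of value 0 and the vertices of value 1 can be computed in polynomial time.

## 3 Constrained existence of extreme risk-sensitive equilibria

This section proves the following theorem of [2].

**Theorem 3.** *The constrained existence problem of XRSEs is NP-complete. It is NP-hard even if every player is a pessimist and every reward is non-negative.*

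Membership is Lemma 10, and hardness is Lemma 11.

### 3.1 Membership in NP

Fix a vector $\bar z\in\mathbb Q^\Pi$ of intended values. A profile $\sigma$ *holds* player $i$ if $\mathbb X_i(\sigma_{-i},\tau_i)\le z_i$ for all $\tau_i$. An XRSE with values $\bar z$ is exactly a profile from $v_0$ that holds every player and satisfies $\mathbb X(\sigma)\ge\bar z$. We sort these requirements into almost-sure ones and positive-probability ones.

- The profile $\sigma$ is *safe* if it holds every optimist and $\mathbb X_i(\sigma)\ge z_i$ for every pessimist $i$.
- It *anchors* a pessimist $i$ if it holds $i$. It *anchors* an optimist $i$ if $\mathbb X_i(\sigma)\ge z_i$.

A profile from $v$ *realises* the pair $(v,A)$, where $A\subseteq\Pi$, if it is safe and anchors every player of $A$. Thus **the XRSEs with values $\bar z$ are exactly the profiles that realise $(v_0,\Pi)$.**

To treat both kinds of players together, set

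$$
(U_i,G_i)=\begin{cases}(V_i,\ \{\mu_i\le z_i\})&\text{if } i\in P,\\ (\emptyset,\ \{\mu_i\ge z_i\})&\text{if } i\in O.\end{cases}
$$

The sets $U_i$ are pairwise disjoint. An *$i$-variant* of $\sigma$ is a profile that agrees with $\sigma$ at every history not ending in $U_i$. Then $\sigma$ anchors $i$ if and only if every $i$-variant of $\sigma$ gives the event $G_i$ positive probability.

A payoff vector is *admissible* if it gives each pessimist $i$ at least $z_i$ and each optimist $i$ at most $z_i$. The payoff of a safe profile is almost surely admissible.

A vertex $v$ is *$A$-guarded* if, whenever it is owned by a player $i\in A\cup O$, some profile from $v$ holds $i$. The residual of such a profile after any move $vw$ also holds $i$, since $i$ could choose that move.

**Lemma 4 (App. A).** *One can decide in polynomial time whether some profile from $v$ holds $i$. If one does, then a positional one does.*

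**Lemma 5.** *Let $\sigma$ realise $(v,A)$, where $v$ is not terminal, and let $S$ be the support of $\sigma(v)$. Then $v$ is $A$-guarded, and $\sigma_{|vw}$ is safe for all $w\in S$. Each $i\in A$ is anchored by $\sigma_{|vw}$ for some $w\in S$, and for all $w\in S$ if $v\in U_i$.*

*Proof.* The profile $\sigma$ itself holds every player of $A\cup O$. A violation of safety after $vw$ would be one from $v$, because the move $vw$ has positive probability.

Suppose that $v\notin U_i$ and that no $\sigma_{|vw}$ with $w\in S$ anchors $i$. Each of them then has an $i$-variant that gives $G_i$ probability zero, and these combine into such a variant of $\sigma$, a contradiction. If $v\in U_i$, one such $w$ already gives a contradiction, since an $i$-variant may move to $w$ surely. ∎

**Certificates.** Our second rule is Lemma 5 read backwards.

**Definition 6 (Certificate).** A *certificate* is a finite list of pairs $(v,A)$, each justified in one of two ways.

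- **Base.** A positional profile $\rho$ from $v$ is given. Every vertex that it reaches with positive probability is $A$-guarded, its payoff is almost surely admissible, and $\mathbb P_\rho(G_i)>0$ for all $i\in A$.
- **Step.** The vertex $v$ is $A$-guarded, and earlier pairs $(w,A_w)_{w\in S}$ are given. Here $S$ is a non-empty set of successors of $v$, containing all of them if $v$ is stochastic. Each $i\in A$ belongs to some $A_w$, and to every $A_w$ if $v\in U_i$.

**An example.** Consider this game from [2]. Pessimist 1 owns $a$, and moves either to $b$ or to a terminal $t_1$ paying $(1,2)$. Pessimist 2 owns $b$, and moves either to $a$ or to a terminal $t_2$ paying $(2,1)$. The initial vertex $c$ is stochastic, with successors $a$ and $b$. For $\bar z=(1,1)$, the list

$$(t_1,\{1\}),\quad (a,\{1\}),\quad (t_2,\{2\}),\quad (b,\{2\}),\quad (c,\{1,2\})$$

is a certificate. Player 1 cannot replace the coin by randomising at $a$, because Step would then require her to be anchored at both successors.

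**Lemma 7 (Soundness).** *Every pair in a certificate is realised by some profile.*

*Proof.* We proceed by induction along the list. In both cases below, if a player of $A\cup O$ is the first to leave the prescribed moves, then play continues with a profile that holds her. Such a profile exists because the vertex she left is $A$-guarded. After a departure by any other player, play continues arbitrarily.

*Base.* Prescribe $\rho$. The payoff is almost surely admissible, and the optimists of $A$ are anchored. It remains to show that each $i\in A\cup O$ is held, so consider a deviation of $i$.

Suppose that $i$ is an optimist. The plays on which she departs from $\rho$ almost surely pay her at most $z_i$. So do the other plays: since $\rho$ is pure, no event consisting of such plays is more likely than it is under $\rho$.

Suppose that $i$ is a pessimist. If she departs with positive probability, then $G_i$ has positive probability because she is then held. Otherwise, $G_i$ has probability $\mathbb P_\rho(G_i)>0$.

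*Step.* If $v$ is owned, prescribe a uniformly random first move in $S$. After a move to $w\in S$, follow a profile that realises $(w,A_w)$.

Each pessimist $i$ almost surely receives at least $z_i$. Each optimist is held after every first move that her deviation can produce. Hence the profile is safe.

Let $i\in A$. If $v\notin U_i$, every $i$-variant moves with positive probability to some $w$ with $i\in A_w$. If $v\in U_i$, every first move leads to a profile that anchors $i$. In both cases $i$ is anchored. ∎

**Finding a certificate.** Let $\sigma$ realise $(v,A)$, with $A\neq\emptyset$. Call $hw$ an *extension* of $h$ if $\sigma(h)(w)>0$, and say that $h$ *anchors* $i$ if $\sigma_{|h}$ does.

Let $H$ be the tree of histories obtained from $v$ by repeatedly passing to extensions that anchor all of $A$. By Lemma 5, for each node $h$ of $H$, the profile $\sigma_{|h}$ realises $(\mathrm{last}(h),A)$. Let $\Omega$ be the set of infinite plays all of whose finite prefixes are nodes.

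A node $h$ is a *fork* if there are distinct players $i,j\in A$ with $\mathrm{last}(h)\notin U_i\cup U_j$, and distinct extensions $hw$ and $hw'$ that anchor $i$ and $j$ respectively. These extensions need not be nodes.

**Lemma 8 (App. B).** *Suppose that no node of $H$ is a fork or ends in a terminal. Then $\mathbb P_\sigma(\Omega)>0$, and infinite plays belong to $G_i$ for every $i\in A$.*

*Proof sketch.* A play that leaves $H$ at a vertex outside $U_i$ no longer anchors $i$. Hence no $i$-variant can force such an exit almost surely. If $A=\{i\}$, this proves the lemma. Otherwise, we let a second player steer the play within $H$, in a way that multiplies probabilities by at most a constant. The full proof is in Appendix B.

**Lemma 9 (Completeness).** *If $(v,A)$ is realised by some profile, then it occurs in a certificate that uses at most $\binom{|A|}{2}$ distinct sets with two or more players.*

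*Proof.* Let $\sigma$ realise $(v,A)$. We use induction on $|A|$.

Suppose that $A=\emptyset$. Let $W$ be the set of vertices that $\sigma$ reaches with positive probability. By Lemma 5, these vertices are $\emptyset$-guarded, and the terminals among them have admissible payoffs. The set $W$ contains all successors of its stochastic vertices, and some successor of each of its owned vertices.

Let $\rho$ be a positional profile that stays in $W$ and follows a shortest path within $W$ to a terminal whenever there is one. If every vertex of $W$ has such a path, then $\rho$ terminates almost surely. Otherwise, $\sigma$ has positive probability of never terminating, so the zero vector is admissible. In both cases $\rho$ justifies $(v,\emptyset)$ by Base.

Now suppose that $A\neq\emptyset$, and consider the tree $H$. It suffices to certify $(\mathrm{last}(h),A)$ for a single node $h$. Indeed, we can climb from any node $gw$ to its parent $g$ by a Step with $A_w=A$. If $\mathrm{last}(g)$ is owned, take $S=\{w\}$. If it is stochastic, give the other successors the empty set, using Lemma 5 and the previous case. Climbing uses only the sets $A$ and $\emptyset$. There are three cases.

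**Some node ends in a terminal $t$.** Then $(t,A)$ is realised, so Base justifies it.

**Some node $h$ is a fork.** Let $i,j,w,w'$ witness this, let $u=\mathrm{last}(h)$, and let $S$ be the support of $\sigma(h)$. We define sets $(A_s)_{s\in S}$ using Lemma 5.

- Put each $k\in A$ with $u\notin U_k$ in exactly one set $A_s$ such that $hs$ anchors $k$. In particular, put $i$ in $A_w$ and $j$ in $A_{w'}$.
- If $u\in U_k$ for some $k\in A$, put that player in every $A_s$.

Then $\sigma_{|hs}$ realises $(s,A_s)$. No $A_s$ contains both $i$ and $j$, so the induction hypothesis gives a certificate for each $(s,A_s)$. Concatenate these certificates and append $(u,A)$ by Step.

Any two of the sets $A_s$ share at most one player. Thus each pair of players lies in at most one of them, and the pair $\{i,j\}$ lies in none. The number of sets with two or more players is therefore at most

$$1+\sum_{s\in S}\binom{|A_s|}{2}\le\binom{|A|}{2}.$$

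**Neither case applies.** By Lemma 8, we have $\mathbb P_\sigma(\Omega)>0$, so the zero vector is admissible. Almost surely, a play that visits a stochastic vertex infinitely often also visits each of its successors infinitely often. Choose such a play in $\Omega$, and let $C$ be the set of vertices that it visits infinitely often.

The set $C$ contains no terminal, and some positional profile never leaves it. Every vertex of $C$ ends a node, and is therefore $A$-guarded. By Lemma 8, infinite plays belong to $G_i$ for all $i\in A$. So Base justifies $(u,A)$ for every $u\in C$. ∎

**Lemma 10.** *The constrained existence problem of XRSEs is in NP.*

*Proof.* Guess $\bar z$ with $\bar x\le\bar z\le\bar y$, where each $z_i$ is zero or a terminal reward of player $i$. By Lemmas 7 and 9, an XRSE with values $\bar z$ exists if and only if some certificate contains $(v_0,\Pi)$.

Let $p=|\Pi|$. Keeping only the first occurrence of each pair in the certificate of Lemma 9 leaves at most $|V|\left(\binom p2+p+1\right)$ pairs. Guess such a list, together with its justifications.

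Guardedness is decided by Lemma 4, and the rest of Step is immediate to check. Base is checked by graph search in the Markov chain of $\rho$. The payoffs of positive probability are those of the reachable terminals, together with zero if some reachable vertex has no path to a terminal. ∎

### 3.2 Hardness

**Lemma 11.** *The constrained existence problem of XRSEs is NP-hard, even for acyclic games with only pessimists and with rewards in $\{0,1\}$.*

*Proof.* Let $\Phi$ be a 3SAT formula. The players are its variables, its clauses, and a referee. All are pessimists. The initial vertex is stochastic, and moves uniformly to a vertex $a_\ell$, where $\ell$ ranges over all literals. For each variable $x$ and each $\ell\in\{x,\neg x\}$:

- player $x$ owns $a_\ell$, and moves either to a terminal $f_x$ or to a vertex $b_\ell$;
- the referee owns $b_\ell$, and moves either to a terminal $t_\ell$ or to a terminal $\bot$.

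| Terminal | Players who receive 0 (all others receive 1) |
|---|---|
| $f_x$ | the variable $x$ |
| $t_\ell$ | the clauses that contain $\ell$ |
| $\bot$ | everyone |

We ask for an XRSE with value 1 for the referee and value 0 for every other player. This instance is built in polynomial time.

*Suppose that $\Phi$ has a satisfying assignment.* For each true literal $\ell$, play $a_\ell\to b_\ell\to t_\ell$. For each false literal $\ell$, with variable $x$, play $a_\ell\to f_x$ and $b_\ell\to\bot$.

The referee has value 1, the largest possible. Each clause has value 0 and owns no vertex. Each variable has value 0 whatever she does, since both moves at her false literal pay her 0. So this positional profile is an XRSE with the required values.

*Suppose that such an XRSE exists.* Then $\bot$ has probability zero. Let $L$ be the set of literals $\ell$ for which $b_\ell$ is reached with positive probability. Only one history leads to $b_\ell$, so for $\ell\in L$ the referee moves from $b_\ell$ to $t_\ell$ surely. Every clause has value 0, and hence contains a literal of $L$.

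If both $x$ and $\neg x$ were in $L$, player $x$ could always move to $b_x$ and to $b_{\neg x}$. She would then avoid both $f_x$ and $\bot$, and raise her value from 0 to 1. Hence $L$ is consistent, and extends to a satisfying assignment. ∎

Together, Lemmas 10 and 11 prove Theorem 3.

### 3.3 Restrictions on strategies

The reduction produces a positional equilibrium when $\Phi$ is satisfiable. It therefore also proves hardness when the equilibrium is required to be pure, stationary or positional.

For pure equilibria, the upper bound follows by requiring $|S|=1$ in Step at owned vertices. Lemma 7 then builds a pure profile, using the positional punishments of Lemma 4. Conversely, residuals of a pure profile are pure, so the proof of Lemma 9 applied to such a profile uses only these restricted steps. Stationary and positional equilibria need no certificate of our kind, since they can be guessed directly, as in [2].

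## 4 Discussion

Membership in NP needs only a polynomial bound on certificates, which is why counting pairs of players is enough. We do not recover the finer memory bound of [2], which is linear in the number of players for a fixed graph.

Lemma 8 allows the tree $H$ to branch, and this generality is needed. In the February 2025 arXiv version of [2], the fifth property of the labelling asks that, when one successor inherits the whole label, no other successor anchors any player in it. This cannot be assumed at a vertex where an anchored pessimist randomises, since every extension then anchors her. The change of measure in Appendix B covers that situation.

## A Proof of Lemma 4

Merge all players other than $i$ into one opponent. Let $i$ maximise, and the opponent minimise, the probability of the event $\{\mu_i>z_i\}$. If $z_i\ge0$, this event says that a terminal paying $i$ more than $z_i$ is reached. If $z_i<0$, its complement says that a terminal paying $i$ at most $z_i$ is reached. Fact 2 applies in both cases.

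Since both sides have optimal strategies, a pessimist can be held from $v$ exactly when the value at $v$ is less than 1, and an optimist exactly when it is 0. Both conditions are decidable in polynomial time. When the relevant one is met, an optimal positional strategy of the opponent holds $i$. ∎

## B Proof of Lemma 8

All variants below are variants of $\sigma$. A *child* of a node is an extension that is itself a node. We write $\mathbb P^h_\tau$ for the measure on the plays extending $h$ that is obtained by following $\tau$ after $h$.

**The shape of the tree.** Let $h$ be a node, and let $u=\mathrm{last}(h)$.

**(a)** *If $i\in A$ and $u\notin U_i$, then every extension $hw$ that anchors $i$ is a child.*

Let $j\in A\setminus\{i\}$. If $u\in U_j$, then $hw$ anchors $j$ by Lemma 5. Otherwise, some extension anchors $j$, and it must be $hw$ because $h$ is not a fork.

**(b)** *The node $h$ has a child. It has only one if $u\notin U_i\cup U_j$ for two distinct players $i,j\in A$.*

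If $u\notin U_i$ for some $i\in A$, then Lemma 5 and (a) provide a child. Otherwise, every extension is a child by Lemma 5. Under the additional hypothesis, two children would make $h$ a fork.

**No player can escape.** Call an $i$-variant *loyal* if, at every node ending in $U_i$, it moves only to children. Loyal variants exist by (b). For every $i\in A$, every node $h$ and every loyal $i$-variant $\tau$, we claim that

$$\mathbb P^h_\tau(\Omega\cap G_i)>0. \tag{1}$$

By (a), the profile $\tau$ can leave $H$ only through an extension that does not anchor $i$. After each such exit, switch to an $i$-variant that gives $G_i$ probability zero. The result is an $i$-variant under which, starting from $h$, the event $G_i$ has probability $\mathbb P^h_\tau(\Omega\cap G_i)$. This probability is positive because $h$ anchors $i$, which proves (1).

All infinite plays have the same payoff, so (1) shows that they belong to $G_i$. It remains to prove that $\mathbb P_\sigma(\Omega)>0$. If $A=\{i\}$, then $\sigma$ is itself loyal by Lemma 5, and (1) concludes.

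**Two players.** Otherwise, fix distinct $i,j\in A$, and define

$$\varphi(h)=\inf\{\mathbb P^h_\tau(\Omega): \tau\text{ is a loyal } i\text{-variant}\}.$$

This function vanishes outside $H$. Variants can be chosen independently after different histories, so for every node $h$:

- if $\mathrm{last}(h)\notin U_i$, then $\varphi(h)=\sum_w\sigma(h)(w)\,\varphi(hw)$;
- if $\mathrm{last}(h)\in U_i$, then $\varphi(h)\le\varphi(hw)$ for every child $hw$.

If $\mathrm{last}(h)\notin U_i\cup U_j$, then by (b) the sum has at most one non-zero term. Consequently,

$$\varphi(h)\le\varphi(hw)\quad\text{for every child } hw,\text{ whenever }\mathrm{last}(h)\notin U_j. \tag{2}$$

Some node $h_0$ satisfies $\varphi(h_0)>0$. If not, then from every node, some loyal $i$-variant leaves $H$ with probability at least $1/2$ within some fixed finite number of steps, depending on the node. Playing such attempts one after another gives a loyal $i$-variant that leaves $H$ almost surely, contradicting (1).

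Now define a $j$-variant $\tau$. At each node $h$ ending in $U_j$ with $\varphi(h)>0$, set

$$\tau(h)(w)=\sigma(h)(w)\,\frac{\varphi(hw)}{\varphi(h)}.$$

This is a distribution because $\mathrm{last}(h)\notin U_i$, and it is supported on children. At the other nodes ending in $U_j$, move to any child. Then $\tau$ is loyal. By its definition and by (2), every node $h$ and child $hw$ satisfy

$$\varphi(h)\,\tau(h)(w)\le\sigma(h)(w)\,\varphi(hw).$$

By induction along the path from $h_0$, every node $h$ extending $h_0$ therefore satisfies

$$\varphi(h_0)\,\mathbb P^{h_0}_\tau(h)\le\varphi(h)\,\mathbb P^{h_0}_\sigma(h)\le\mathbb P^{h_0}_\sigma(h).$$

Sum over all such nodes of length $N$, and let $N$ tend to infinity. Applying (1) to player $j$, we obtain

$$\mathbb P^{h_0}_\sigma(\Omega)\ \ge\ \varphi(h_0)\,\mathbb P^{h_0}_\tau(\Omega)\ >\ 0.$$

Since $h_0$ has positive probability under $\sigma$, we conclude that $\mathbb P_\sigma(\Omega)>0$. ∎
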